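\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newenvironment{Proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\def \A {\mathcal{A}}
\def \B {\mathcal{B}}
\def \C {\mathcal{C}}
\def \D {\mathcal{D}}
\def \G {\mathcal{G}}
\def \cP {\mathcal{P}}
\def \d {\partial}
\def \t {\triangleright}
\def \Z {\mathbb{Z}}
\def \id {\mathrm{id}}
\def \Hom {\mathrm{Hom}}

\begin{document}

\title{On the Stable Uniqueness of the Fundamental Crossed Module of a CW-Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short algebraic proof of a theorem of Faria Martins: the homotopy
type of a connected CW-complex $M$ determines the crossed module
$\Pi_2(M,M^1,*)$ up to free products with $\Pi_2(D^2,S^1,*)$. Consequently,
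for finite $M$, the normalised number $I_\G(M)$ of morphisms from
$\Pi_2(M,M^1,*)$ to a finite crossed module $\G$ is a homotopy invariant. The
proof is a version of Schanuel's Lemma. It does not use the 2-dimensional van
Kampen Theorem, homotopy equivalences of pairs, or classifying spaces, and it
applies to any crossed modules whose base groups are free.
\end{abstract}

\tableofcontents

\section*{Introduction}

A connected CW-complex $M$, with 1-skeleton $M^1$ and a chosen 0-cell $*$, has
a fundamental crossed module $\Pi_2(M,M^1,*)$. It consists of the boundary map
$\pi_2(M,M^1,*)\to\pi_1(M^1,*)$ and the action of the second group on the
first. By work of Whitehead and Mac Lane \cite{W,MLW}, it encodes the 2-type
of $M$. Its isomorphism class, however, changes with the cell decomposition.

Faria Martins \cite{FM1,FM2} identified this ambiguity: the crossed modules of
two homotopy equivalent complexes become isomorphic once we take free products
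with enough copies of $\Pi_2(D^2,S^1,*)$. He deduced that counting morphisms
into a finite crossed module $\G$ gives a homotopy invariant $I_\G$, related to
Yetter's invariant \cite{Y}, and he applied it to knotted surfaces. His proof,
like that of the extension to crossed complexes in \cite{FM3}, first constructs
a homotopy equivalence of filtered spaces. It then passes to algebra through
the higher van Kampen Theorem of Brown and Higgins \cite{BH,BHS}.

We show that neither step is needed. The theorem follows from two elementary
facts about $\Pi_2(M,M^1,*)$: its base group is free, and the kernel and
cokernel of its boundary map are $\pi_2(M)$ and $\pi_1(M)$. Given two such
crossed modules, we map both into a single pullback, whose base is the free
product of their bases. The five lemma then shows that this pullback arises
from either of them by adding discs. The place of the van Kampen Theorem is
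taken by a one-line calculation in a semidirect product, in Lemma \ref{discs}.

The result is Theorem \ref{stable}, and its numerical consequence is Theorem
\ref{count}. The number of discs on each side is explicit, infinite complexes
and several 0-cells are allowed, and it is enough that the two complexes have
the same 2-type. In \ref{comparison} we compare the argument with the earlier
ones and say which ideas are borrowed.

\section{Preliminaries and General Results}

\subsection{Crossed Modules}

A crossed module $\G=(G,E,\d,\t)$ consists of a group $G$ (the base), a group
$E$ (the fibre), a homomorphism $\d\colon E\to G$, and a left action $\t$ of
$G$ on $E$ by automorphisms, such that for all $g\in G$ and $e,e'\in E$:
\begin{align}
\d(g\t e)&=g\,\d(e)\,g^{-1}, \label{cm1}\\
\d(e)\t e'&=e\,e'\,e^{-1}. \label{cm2}
\end{align}
A morphism $f=(f_1,f_2)$ is a homomorphism $f_1$ of bases and a homomorphism
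$f_2$ of fibres, with $\d f_2=f_1\d$ and $f_2(g\t e)=f_1(g)\t f_2(e)$. We write
$F(Y)$ for the free group on a set $Y$.

Put $\pi_1(\G)=G/\d(E)$ and $\pi_2(\G)=\ker\d$. A morphism is a \emph{weak
equivalence} if it is bijective on $\pi_1$ and on $\pi_2$. If two of $f$, $f'$
and $f'\circ f$ are weak equivalences, so is the third.

\begin{Example}\label{top}\upshape
Let $M$ be a connected CW-complex and $*$ a 0-cell. Since $M^1$ is a connected
graph, $\pi_2(M^1,*)=0$, and the base $\pi_1(M^1,*)$ of $\Pi_2(M,M^1,*)$ is
free. We denote its rank, which may be infinite, by $b_1(M^1)$. The exact
sequence of the pair reads:
\begin{equation}\label{seq}
0\to\pi_2(M,*)\to\pi_2(M,M^1,*)\xrightarrow{\d}\pi_1(M^1,*)\to\pi_1(M,*)\to 1.
\end{equation}
It is natural, so a cellular map which is bijective on $\pi_1$ and $\pi_2$
induces a weak equivalence of fundamental crossed modules. Moving the base
point along a path in $M^1$ changes $\Pi_2(M,M^1,*)$ by an isomorphism.
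\end{Example}

\begin{Example}\label{pull}\upshape
Let $\C=(K,C,\d,\t)$ be a crossed module and $\rho\colon W\to K$ a
homomorphism. The \emph{pullback} $\rho^*\C$ has base $W$ and fibre
$$P=\{(w,c)\in W\times C:\rho(w)=\d(c)\},$$
with $\d(w,c)=w$ and $v\t(w,c)=(vwv^{-1},\rho(v)\t c)$. The action preserves
$P$ by (\ref{cm1}) for $\C$. Axiom (\ref{cm1}) for $\rho^*\C$ is clear, and
(\ref{cm2}) holds in each coordinate.

The map $\rho$ and the projection $P\to C$ form a morphism
$q\colon\rho^*\C\to\C$. It is bijective on $\pi_2$, because
$\pi_2(\rho^*\C)=\{1\}\times\pi_2(\C)$. It is injective on $\pi_1$, because
$\d(P)=\rho^{-1}(\d(C))$.
\end{Example}

We will use the five lemma in the following form.

\begin{Lemma}\label{five}
A weak equivalence $f\colon\G\to\G'$ which is bijective on bases is an
isomorphism.
\end{Lemma}

\begin{Proof}
If $f_2(e)=1$, then $f_1(\d e)=1$, so $e\in\pi_2(\G)$, and hence $e=1$. Now let
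$e'$ be in the fibre of $\G'$. Since $f$ is injective on $\pi_1$, we have
$f_1^{-1}(\d e')=\d e$ for some $e$. Then $f_2(e)^{-1}e'$ lies in
$\pi_2(\G')=f_2(\pi_2(\G))$, so $e'$ is in the image of $f_2$.
\end{Proof}

\subsection{Free Products with Discs}

The free product $\vee$ is the coproduct in the category of crossed modules.
It exists because crossed modules are a two-sorted variety of algebras; see
also \cite{BHS}. We only need its universal property.

Let $\D=\Pi_2(D^2,S^1,*)$. By (\ref{seq}) and (\ref{cm2}), this is
$\id\colon\Z\to\Z$ with the trivial action. A morphism $\D\to\G$ is therefore
determined by the image $e\in E$ of the generator of the fibre. Every $e$
occurs, since $\d(e)\t e=e$.

Fix a crossed module $\A=(G,A,\d,\t)$ and a set $Y$. Put
$$\A[Y]=\A\vee\bigvee_{y\in Y}\D,$$
and let $e_y$, in the fibre of $\A[Y]$, be the image of the generator of the
$y$-th copy of $\D$. Thus:
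\begin{itemize}
\item[(U)] \emph{To give a morphism $\A[Y]\to\G$ is to give a morphism
$\A\to\G$ and arbitrary images in $E$ for the elements $e_y$.}
\end{itemize}
We note two consequences of (U).

First, for any group $L$, a morphism into $(L,L,\id,\text{conjugation})$ is the
same as a homomorphism from the base into $L$. So (U) shows that the base of
$\A[Y]$ has the universal property of $G*F(Y)$. We identify the two groups, so
that $\d(e_y)=y$.

Second, sending every $e_y$ to $1$ defines a retraction $\A[Y]\to\A$. We may
therefore regard $\A$ as contained in $\A[Y]$.

\begin{Lemma}\label{discs}
The inclusion $\A\to\A[Y]$ is a weak equivalence.
\end{Lemma}

\begin{Proof}
It is injective on $\pi_1$ and $\pi_2$ because it has a retraction. It is onto
on $\pi_1$ because each $y$ is a boundary. It remains to show that an element
of the fibre $C$ of $\A[Y]$ with trivial boundary lies in $A$.

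Let $H\subset C$ be the subgroup generated by the elements $g\t e_y$, where
$g\in G$ and $y\in Y$. It is $G$-invariant, so $A$ normalises it, by
(\ref{cm2}). Hence $HA$ is a $G$-invariant subgroup. It is also invariant under
each $y^{\pm1}$, which acts as conjugation by $e_y^{\pm1}\in HA$. So $HA$ is
the fibre of a crossed submodule, with base $G*F(Y)$, containing $\A$ and all
the $e_y$. By (U), the inclusion of this submodule has a right inverse.
Therefore $C=HA$.

Form the group $C\rtimes G$, with product $(c,g)(c',g')=(c\,(g\t c'),gg')$.
Define a homomorphism $\sigma\colon G*F(Y)\to C\rtimes G$ by $\sigma(g)=(1,g)$
for $g\in G$ and $\sigma(y)=(e_y,1)$ for $y\in Y$. Then
$$\sigma\big(\d(g\t e_y)\big)=\sigma(gyg^{-1})=(g\t e_y,1),$$
so $\sigma(\d h)=(h,1)$ for all $h\in H$. Consequently
$\sigma(\d(ha))=(h,\d a)$ for $h\in H$ and $a\in A$. If $\d(ha)=1$, it follows
that $h=1$, as required.
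\end{Proof}

In the other direction, free products with discs are easy to recognise.

\begin{Lemma}\label{recognise}
Let $j\colon\A\to\cP$ be a weak equivalence which on bases is the inclusion
$G\to G*F(Y)$. Then $\cP\cong\A[Y]$.
\end{Lemma}

\begin{Proof}
Since $j$ is onto on $\pi_1$, for each $y\in Y$ there are $g_y\in G$ and $p_y$
in the fibre of $\cP$ with $\d(p_y)=yg_y$. Use (U) to extend $j$ to
$J\colon\A[Y]\to\cP$, with $e_y\mapsto p_y$. By Lemma \ref{discs}, $J$ is a
weak equivalence. On bases, $J$ fixes $G$ and sends $y$ to $yg_y$. This is an
automorphism of $G*F(Y)$, whose inverse fixes $G$ and sends $y$ to $yg_y^{-1}$.
Now apply Lemma \ref{five}.
\end{Proof}

\subsection{The Main Results}

\begin{Theorem}\label{schanuel}
Let $\A$ and $\B$ be crossed modules with bases $F(X)$ and $F(Y)$. Suppose
there are weak equivalences $f\colon\A\to\C$ and $f'\colon\B\to\C$ into some
crossed module $\C$. Then $\A[Y]\cong\B[X]$.
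\end{Theorem}

\begin{Proof}
Let $\rho$ be the homomorphism from $F(X)*F(Y)$ to the base of $\C$ which
restricts to $f_1$ and $f_1'$. Let $q\colon\rho^*\C\to\C$ be as in Example
\ref{pull}. The inclusion $F(X)\to F(X)*F(Y)$ and the map
$a\mapsto(\d a,f_2(a))$ form a morphism $j\colon\A\to\rho^*\C$, with
$q\circ j=f$.

Since $f$ is onto on $\pi_1$, so is $q$. By Example \ref{pull}, $q$ is then a
weak equivalence, and hence so is $j$. Lemma \ref{recognise} gives
$\rho^*\C\cong\A[Y]$. By symmetry, $\rho^*\C\cong\B[X]$.
\end{Proof}

Let $M$ and $N$ be connected CW-complexes. We say that they \emph{have the same
2-type} if there are a connected CW-complex $T$ and maps $M\to T\leftarrow N$
which are bijective on $\pi_1$ and $\pi_2$. This holds whenever $M$ and $N$ are
homotopy equivalent, with $T=N$. In particular it holds for two cell
decompositions of one space.

\begin{Theorem}\label{stable}
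Let $M$ and $N$ be connected CW-complexes, with 0-cells $*$ and $*'$. If they
are homotopy equivalent, or merely have the same 2-type, then:
$$\Pi_2(M,M^1,*)\vee\D^{\vee b_1(N^1)}\;\cong\;
  \Pi_2(N,N^1,*')\vee\D^{\vee b_1(M^1)}.$$
\end{Theorem}

\begin{Proof}
By cellular approximation we may take the maps $M\to T\leftarrow N$ to be
cellular. Join the images of $*$ and $*'$ by a path in $T^1$. Example \ref{top}
then gives weak equivalences from $\Pi_2(M,M^1,*)$ and $\Pi_2(N,N^1,*')$ to one
and the same crossed module. Their bases are free, of ranks $b_1(M^1)$ and
$b_1(N^1)$, so Theorem \ref{schanuel} applies.
\end{Proof}

\begin{Remark}\upshape
Lemma \ref{recognise} applies to the inclusion of $M$ in its wedge with $n$
discs. It gives
$$\Pi_2\big((M,M^1,*)\vee(D^2,S^1,*)^{\vee n}\big)\cong
  \Pi_2(M,M^1,*)\vee\D^{\vee n}.$$
So the discs in Theorem \ref{stable} may equally be added to the spaces, which
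is the other form of the statement in \cite{FM1}.
\end{Remark}

\begin{Theorem}\label{count}
Let $\G=(G,E,\d,\t)$ be a finite crossed module, and let $M$ be a connected
CW-complex with finite 2-skeleton. Then
$$I_\G(M)=\frac{\#\Hom\big(\Pi_2(M,M^1,*),\G\big)}{(\#E)^{b_1(M^1)}}$$
is finite. Among such complexes it depends only on the 2-type of $M$. In
particular it is a homotopy invariant, independent of the cell decomposition
and of the base point.
\end{Theorem}

\begin{Proof}
For finiteness we use a textbook fact \cite[Lemma 4.38]{H}: the group
$\pi_2(M^2,M^1,*)$ is generated by the $\pi_1(M^1,*)$-translates of the classes
of the 2-cells. By cellular approximation this group maps onto
$\pi_2(M,M^1,*)$. So a morphism into $\G$ is determined by its values on a
basis of $\pi_1(M^1,*)$ and on the 2-cells, which leaves finitely many
possibilities.

Let $N$ have finite 2-skeleton and the same 2-type as $M$. Using (U), count the
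morphisms into $\G$ from each side of Theorem \ref{stable}:
\begin{multline*}
\#\Hom\big(\Pi_2(M,M^1,*),\G\big)\,(\#E)^{b_1(N^1)}\\
=\#\Hom\big(\Pi_2(N,N^1,*'),\G\big)\,(\#E)^{b_1(M^1)}.
\end{multline*}
Dividing by $(\#E)^{b_1(M^1)+b_1(N^1)}$ gives $I_\G(M)=I_\G(N)$.
\end{Proof}

\subsubsection{Relation with Algebraic 2-Types}

Suppose $M$ and $N$ have isomorphic algebraic 2-types $(\pi_1,\pi_2,k)$. Then
their second Postnikov sections are homotopy equivalent \cite{MLW}, and we may
take either section as $T$. Theorems \ref{stable} and \ref{count} therefore
hold under this hypothesis too.

The hypothesis of Theorem \ref{schanuel} cannot be weakened. If
$\A[Y]\cong\B[X]$, then Lemma \ref{discs} provides weak equivalences from both
$\A$ and $\B$ into this crossed module.

\section{Application and Comparison}

\subsection{Handle Decompositions and 2-Knot Complements}

Let $M$ be a compact connected manifold with a handle decomposition, the
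handles being attached in order of increasing index. Let $M^{(1)}$ be the union
of the handles of index $0$ and $1$, and take $*$ in a 0-handle.

\begin{Theorem}
For every finite crossed module $\G=(G,E,\d,\t)$, the number
$$\frac{\#\Hom\big(\Pi_2(M,M^{(1)},*),\G\big)}{(\#E)^{b_1(M^{(1)})}}$$
is finite and depends only on the homotopy type of $M$.
\end{Theorem}

\begin{Proof}
Shrinking the handles to their cores gives a finite CW-complex $\hat M$ and a
homotopy equivalence $M\to\hat M$ which restricts to a homotopy equivalence
$M^{(1)}\to\hat M^1$; see \cite[Chapter 6]{RS}. The sequence (\ref{seq})
therefore also holds for the pair $(M,M^{(1)})$. So the induced morphism
$\Pi_2(M,M^{(1)})\to\Pi_2(\hat M,\hat M^1)$ is a weak equivalence, and it is
bijective on bases. By Lemma \ref{five} it is an isomorphism. The number above
is thus $I_\G(\hat M)$, and Theorem \ref{count} applies.
\end{Proof}

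Taking $M$ to be the exterior of a knotted surface in $S^4$, we recover the
existence of the isotopy invariant of \cite{FM1}. The algorithm for computing
it from a movie is a separate matter, for which we refer to \cite{FM1,FM2}.

\subsection{Comparison with Earlier Proofs}\label{comparison}

The closest earlier argument is that of \cite{FM1,FM2}. It has three steps.
\begin{enumerate}
\item The complexes $M$ and $N$ are embedded in a common complex $P$, a reduced
mapping cylinder.
\item The pair $(P,P^1)$ is shown to be homotopy equivalent to a wedge of
$(M,M^1)$ with discs. This uses a deformation retraction, a change of basis in
a free group, and the criterion for a map of cofibred pairs to be a homotopy
equivalence of pairs.
\item The crossed module of the wedge is computed by the Brown--Higgins
Theorem.
\end{enumerate}
Those papers credit the second step to a discussion with G. Granja, and the
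formulation in terms of free products to a referee.

We keep two ideas from that argument: passing through a common enlargement, and
the change of basis $y\mapsto yg_y$. The mapping cylinder is replaced by a
pullback of groups. The remaining topology of steps 2 and 3 is replaced by
Lemmas \ref{five} and \ref{discs}. The homotopy equivalence of pairs in step 2
is neither used nor reproved here. Whitehead's theorem on free crossed modules,
from which \cite{FM1} derives finiteness, is also not needed: it suffices that
the 2-cells generate.

The invariance of $I_\G$ has a second known proof, in which it is identified
with the homotopy cardinality of a space of maps into the classifying space of
$\G$; see \cite{FM3,FMP,FMP2}. That route gives an interpretation of the
number. It relies on the homotopy theory of crossed complexes, and the equality
of numbers it produces is weaker than the isomorphism in Theorem \ref{stable}.

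Our other ingredients are classical. The shape of Theorem \ref{schanuel}, and
the use of a pullback to prove it, come from Schanuel's Lemma for modules
\cite[\S5A]{L}. Pullbacks along maps from free groups are the usual cofibrant
replacements of crossed modules; see \cite[\S6]{N}. The map $\sigma$ is the
standard encoding of a derivation by a semidirect product, and such derivations
underlie Whitehead's notion of homotopy \cite{W}. For fundamental crossed
modules, the statement of Lemma \ref{discs} already follows from \cite{BH}. Our
contribution is its direct proof, and the observation that the whole theorem
then follows from a pullback and the five lemma.

\end{document}
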